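\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\dimp}{\dim_{\rm P}}
\newcommand{\udim}{\overline{\dim}_{\rm M}}
\newcommand{\ldim}{\underline{\dim}_{\rm M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf On the exact modulus of continuity of\\ the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the KPZ fixed point $h$, started from any initial profile that grows at most linearly. It is known that $h$ is locally H\"older continuous, with every exponent below $1/3$ in time and below $1/2$ in space.

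We find the exact modulus of continuity of $h$, with its constant, in every space-time direction. We do the same for the directed landscape. In time the modulus is asymmetric: the largest increases over a duration $\varepsilon$ have order $\varepsilon^{1/3}|\log\varepsilon|^{2/3}$, and the largest decreases have order $\varepsilon^{1/3}|\log\varepsilon|^{1/3}$. The points where these rates occur form two multifractals. We compute both spectra; on a time line they are $1-\frac23c^{3/2}$ and $1-\frac1{12}c^3$. Each result holds for all initial profiles at once.\\

\noindent{\it Keywords:} KPZ fixed point, directed landscape, modulus of continuity, fast points, Hausdorff dimension, packing dimension.\\

\noindent{\it AMS 2020 subject classification:} Primary 60K35; Secondary 60G17, 28A80.
\end{abstract}

\section{Introduction}

Let $\cL$ denote the directed landscape of Dauvergne, Ortmann, and Vir\'ag \cite{DOV}. We write points as $p=(t,x)$, with time first, so that $\cL(q;p)$ is the passage value from $q$ to a later point $p$. Call $f:\R\to[-\infty,\infty)$ \emph{admissible} if $f\not\equiv-\infty$ and $f(y)\le C(1+|y|)$ for some $C$. For such $f$, consider
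\begin{equation}\label{KPZ}
 h(t,x):=\sup_{y\in\R}\{f(y)+\cL(0,y;t,x)\}\qquad[t>0,\ x\in\R].
\end{equation}
This is the KPZ fixed point of Matetski, Quastel, and Remenik \cite{MQR,NQR}.

At a fixed time, the spatial increments of $h$ are locally absolutely continuous with respect to those of Brownian motion \cite{SV}. Less is known when time varies. The estimates of \cite[Proposition 1.6]{DOV} show that, locally,
\begin{equation}\label{rough}
 |h(t+\tau,x+w)-h(t,x)|\le C\left(\tau^{1/3}\log^{2/3}(1/\tau)+|w|^{1/2}\log^{1/2}(1/|w|)\right)
\end{equation}
for small $\tau\ge0$ and $w$, with an unspecified random constant $C$. See also \cite{CHHM,DGL}. At a single nonrandom point, Das, Ghosal, and Lin \cite{DGL} proved for a broad class of initial profiles that
\[
 \limsup_{\varepsilon\dn0}\frac{h(t+\varepsilon,0)-h(t,0)}{\varepsilon^{1/3}(\log\log(1/\varepsilon))^{2/3}}=(3/2)^{2/3}\qquad\text{a.s.}
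\]
As far as we know, the sharp form of \eqref{rough} has remained open. So has the size of the set of points where the iterated logarithm must be replaced by a single one. For Brownian motion, these two questions are answered by L\'evy's modulus of continuity and by the theorem of Orey and Taylor \cite{OT}. We answer them for $h$.

For $v=(\tau,w)\in\R^2$ and $\ell>0$, define
\begin{equation}\label{omega}
 |v|:=\max\{|\tau|^{2/3},|w|\},\qquad
 \omega(v;\ell):=\inf_{\theta>0}\left\{\frac\ell\theta+|w|\theta+\frac{|\tau|\theta^2}{3}\right\}.
\end{equation}
In particular, $\omega(v;\ell)=2\sqrt{|w|\ell}$ when $\tau=0$, and $\omega(v;\ell)=|\tau|^{1/3}(3\ell/2)^{2/3}$ when $w=0$.

All dimensions refer to the metric $|p-q|$. We write $\dimh$ for Hausdorff dimension, and $\ldim$ and $\udim$ for lower and upper Minkowski dimension. The packing dimension $\dimp E$ is the infimum of $\sup_j\udim E_j$ over countable covers $\{E_j\}$ of $E$ by bounded sets. Rectangles and segments are always compact, nondegenerate, and parallel to the axes. A rectangle has dimension $5/2$, a time segment has dimension $3/2$, and a space segment has dimension $1$.

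\begin{theorem}\label{th:modulus}
Let $E\subset(0,\infty)\times\R$ be a nonrandom compact set with $\ldim E=\udim E=\alpha>0$. With probability one, for every admissible $f$,
\begin{equation}\label{mod:up}
 \lim_{\substack{v=(\tau,w)\to0\\ \tau\ge0}}\ \max_{p\in E}\ \frac{h(p+v)-h(p)}{\omega\left(v;\alpha\log(1/|v|)\right)}=1,
\end{equation}
and the same holds with $|h(p+v)-h(p)|$ in the numerator. Moreover,
\begin{equation}\label{mod:down}
 \lim_{\varepsilon\dn0}\ \max_{(t,x)\in E}\ \frac{h(t,x)-h(t+\varepsilon,x)}{\varepsilon^{1/3}\log^{1/3}(1/\varepsilon)}=2\alpha^{1/3}.
\end{equation}
\end{theorem}

For example, as $t$ ranges over $[1,2]$, the largest and smallest values of $h(t+\varepsilon,0)-h(t,0)$ are respectively asymptotic to
\[
 \varepsilon^{1/3}\left(\tfrac32\log(1/\varepsilon)\right)^{2/3}\qquad\text{and}\qquad-\varepsilon^{1/3}\left(12\log(1/\varepsilon)\right)^{1/3}.
\]

The same function $\omega$ gives the modulus of the landscape in all four of its variables. For $0<|v|<1$ put $\Omega(v):=\omega(v;\frac52\log(1/|v|))$, and let $\Omega(0):=0$.

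\begin{theorem}\label{th:landscape}
Let $S$ and $R$ be rectangles such that every point of $S$ is earlier than every point of $R$. With probability one,
\[
 \limsup_{(u,v)\to0}\ \max_{q\in S,\,p\in R}\ \frac{|\cL(q-u;p+v)-\cL(q;p)|}{\Omega(u)+\Omega(v)}=1.
\]
The $\limsup$ is a limit if $u$ and $v$ are required to have nonnegative time components.
\end{theorem}

In order to describe the exceptional points, define for $p=(t,x)$,
\[
 c_\up(p):=\limsup_{\varepsilon\dn0}\frac{h(t+\varepsilon,x)-h(t,x)}{\varepsilon^{1/3}\log^{2/3}(1/\varepsilon)},\qquad
 c_\dn(p):=\limsup_{\varepsilon\dn0}\frac{h(t,x)-h(t+\varepsilon,x)}{\varepsilon^{1/3}\log^{1/3}(1/\varepsilon)}.
\]
Let $\gamma_\up(c):=c^{3/2}$ and $\gamma_\dn(c):=c^3/8$. The symbol $*$ will stand for either $\up$ or $\dn$.

\begin{theorem}\label{th:spectrum}
Let $E\subset(0,\infty)\times\R$ be a nonrandom compact set with $\alpha:=\dimp E>0$.
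\begin{enumerate}
\item[\rm(a)] With probability one, for every admissible $f$,
\[
 \sup_{p\in E}c_\up(p)=\alpha^{2/3}\qquad\text{and}\qquad\sup_{p\in E}c_\dn(p)=2\alpha^{1/3}.
\]
\item[\rm(b)] Suppose that $E$ is a rectangle or a segment, and fix $c>0$ with $\gamma_*(c)\le\alpha$. With probability one, for every admissible $f$, the set $\{p\in E:c_*(p)=c\}$ is nonempty and has Hausdorff dimension $\alpha-\gamma_*(c)$.
\end{enumerate}
\end{theorem}

On a time segment, Euclidean dimensions are $2/3$ times ours. This gives the two spectra in the abstract. The proof of (b) also yields a single set of dimension $\alpha-\gamma_*(c)$ on which $c_*=c$ for every $f$. Exceptional times of another kind, at which $h(t,\cdot)$ has several maximizers, were studied in \cite{CHHM,Dauvergne}.

The main obstacle is that an increment of $h$ depends on the entire past. It is close to an increment of the stationary solution with high probability, but the events that concern us are rare, and such an approximation does not control them. We trap the spatial increments of $h$ between those of two stationary solutions with opposite drifts. This comparison goes back to Cator and Pimentel \cite{CP}; see also \cite{BBS,Pimentel}. The key estimate, Lemma \ref{lem:prob}, shows that no exponent is lost in either tail when the two solutions are started only a short time earlier. It produces nearly independent events, each of which forces a large increment for all initial profiles.

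The passage from such events to hitting probabilities and dimensions uses the theory of limsup random fractals of Khoshnevisan, Peres, and Xiao \cite{KPX}. Huang and Khoshnevisan \cite{HK} combined that theory with localization for the stochastic heat equation. As they do, we apply Baire's theorem at the critical constant and finish with a codimension argument.

\section{The stationary case}

Consider first the case that the initial profile is a Brownian motion with drift. Throughout, $B$ denotes a two-sided Brownian motion, independent of $\cL$, with $B(0)=0$ and $\E[B(y)^2]=2|y|$. In estimates, $c$ and $C$ are positive constants that may change from line to line. Let
\[
 K(s,y;t,x):=\cL(s,y;t,x)+\frac{(x-y)^2}{t-s}.
\]
We use the following known facts. The first five are from \cite{DOV}.

\begin{enumerate}
\item[\bf L1.] (Definition 10.1, Lemma 9.1.) The function $\cL$ is continuous, and its restrictions to time intervals with disjoint interiors are independent. If $s$ lies strictly between the times of $q$ and $p$, then
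\begin{equation}\label{comp}
 \cL(q;p)=\max_{z\in\R}\{\cL(q;s,z)+\cL(s,z;p)\}.
\end{equation}
If $s<t$ and $x\le x'$, then $z\mapsto\cL(s,z;t,x')-\cL(s,z;t,x)$ is nondecreasing.

\item[\bf L2.] (Lemma 10.2.) The law of $\cL$ is invariant under translations, under the reversal $(q;p)\mapsto(-p;-q)$, and under the scalings $\cL\mapsto a^{-1/2}\cL(a^{3/2}s,ay;a^{3/2}t,ax)$. The law of $K$ is invariant under the shears $(t,x)\mapsto(t,x+bt)$. The variable $\zeta:=\cL(0,0;1,0)$ has the GUE Tracy--Widom law.

\item[\bf L3.] (Proposition 1.6.) Almost surely, $\cL$ is H\"older continuous of every order $\beta<1/2$ on compact subsets of its domain, for the metric \eqref{omega} in each argument.

\item[\bf L4.] (Corollary 10.7.) There is a random variable $\Xi$, with $\P\{\Xi>k\}\le C\exp(-ck^{3/2})$, such that for all $s<t$ and $x,y\in\R$,
\[
 |K(s,y;t,x)|\le\Xi\,(t-s)^{1/3}\log^2\left(m+\frac{2m}{t-s}\right),\qquad m:=2+|s|+|t|+|x|+|y|.
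\]

\item[\bf L5.] (Theorems 1.1, 1.5, and 1.7.) Rescaled Brownian last passage percolation converges in law to $\cL$. Its maximizing path between two fixed points converges in law, uniformly, to the geodesic of $\cL$. The geodesic $\Pi$ from $(0,0)$ to $(1,0)$ satisfies $\P\{\sup|\Pi|\ge k\}\le C\exp(-ck^3)$.

\item[\bf L6.] (\cite[Theorem 4.5]{MQR}, with {\bf L2} for the drift.) If $f(y)=B(y)+\lambda y$, then $h(t,x+\cdot)-h(t,x)$ has the same law as $f$, for every $(t,x)$.
\end{enumerate}

The variable $\chi:=\sup_y\{B(y)+\cL(0,y;1,0)\}$ has the Baik--Rains law \cite{BR,CFS}. As $k\to\infty$,
\begin{equation}\label{tails}
\begin{aligned}
 \log\P\{\zeta\ge k\}&\sim-\tfrac43k^{3/2},&\qquad\log\P\{\zeta\le-k\}&\sim-\tfrac1{12}k^3,\\
 \log\P\{\chi\ge k\}&\sim-\tfrac23k^{3/2},&\qquad\log\P\{\chi\le-k\}&\sim-\tfrac1{12}k^3.
\end{aligned}
\end{equation}
See \cite{RRV} for $\zeta$ and \cite{FV} for the upper tail of $\chi$. The lower tail of $\chi$ can be read from the formula \cite{BR}
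\[
 \P\{\chi\le s\}=\left[1+\left(s-2Q'(s)+2Q(s)^2\right)\int_s^\infty Q^2\right]\exp\left(-2\int_s^\infty Q\right)\P\{\zeta\le s\},
\]
where $Q$ is the positive Hastings--McLeod solution of Painlev\'e II. Indeed, as $s\to-\infty$ we have $Q(s)=\sqrt{|s|/2}\,(1+O(|s|^{-3}))$ and $Q'(s)\sim-(8|s|)^{-1/2}$. Hence the product of the first two factors is $\exp(O(|s|^{3/2}))$.

We record two consequences of these facts.

\begin{lemma}\label{lem:compare}
Let $s<t$, and suppose that $g_i(x):=\sup_z\{f_i(z)+\cL(s,z;t,x)\}$ is finite for $i=1,2$. Let $x\le x'$ and $m\in\R$. Suppose that the supremum for $g_1(x')$ may be restricted to $z\le m$, and that the one for $g_2(x)$ may be restricted to $z\ge m$. Then
\[
 g_1(x')-g_1(x)\le g_2(x')-g_2(x).
\]
\end{lemma}

\begin{proof}
Let $d:=\cL(s,m;t,x')-\cL(s,m;t,x)$. The monotonicity in {\bf L1} gives $g_1(x')\le g_1(x)+d$ and $g_2(x')\ge g_2(x)+d$.
\end{proof}

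Mixing estimates like the next one are known; see \cite{Dauvergne,HP}. We include the short proof.

\begin{lemma}\label{lem:mix}
Let $k\ge1$. Suppose that the event $A$ is determined by the values $\cL(q;p)$ with $q,p\in[0,1]\times(-\infty,-k]$, and $A'$ by those with $q,p\in[0,1]\times[k,\infty)$. Then
\[
 |\P(A\cap A')-\P(A)\P(A')|\le C\exp(-ck^3).
\]
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be finite vectors of values from the two half-strips. Let $V_n$ and $V_n'$ be their counterparts in rescaled Brownian last passage percolation. In that model, let $\pi$ be the maximizing path from $(-1,-k/2)$ to $(2,-k/2)$, and $\pi'$ the one from $(-1,k/2)$ to $(2,k/2)$. Let $G_n$ be the event that both paths stay within spatial distance $k/4$ of their starting points. By {\bf L5}, $\limsup_n\P(G_n^c)\le C\exp(-ck^3)$.

Subpaths of $\pi$ are maximizing. Therefore, on $G_n$, a maximizing path between two points of the left half-strip can be rerouted along $\pi$ whenever it passes to the right of $\pi$. It follows that, on $G_n$, the vector $V_n$ is unchanged if paths are confined to $\{x\le-k/8\}$. The same holds for $V_n'$ and $\{x\ge k/8\}$. For large $n$ the two confined vectors use disjoint Brownian increments, so they are independent.

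Thus, for continuous $[0,1]$-valued $\phi$ and $\phi'$, the covariance of $\phi(V_n)$ and $\phi'(V_n')$ is at most $3\P(G_n^c)$ in absolute value. Let $n\to\infty$. Then approximate the indicators of $A$ and $A'$ in $L^1$ by variables of the form $\phi(V)$ and $\phi'(V')$.
\end{proof}

We treat increases and decreases together, using the notation
\begin{align*}
 V_\up&:=\{(\tau,w)\neq0:\tau\ge0\},&\omega_\up(v;\ell)&:=\omega(v;\ell),\\
 V_\dn&:=\{(\tau,0):\tau>0\},&\omega_\dn(v;\ell)&:=(12|\tau|\ell)^{1/3}.
\end{align*}
For $v\in V_*$ and $k,\ell\ge1$,
\begin{equation}\label{scale}
 k^{1/3}\le\frac{\omega_*(v;k\ell)}{\omega_*(v;\ell)}\le k^{2/3}
 \qquad\text{and}\qquad
 |v|^{1/2}\le\omega_*(v;\ell)\le3\ell|v|^{1/2}.
\end{equation}
For $\omega_\up$, the first pair of inequalities follows by rescaling $\theta$. The third follows from the two special cases after \eqref{omega}, and the last by taking $\theta=|v|^{-1/2}$. Also, $\omega_*(\cdot\,;\ell)$ is even and subadditive; for $\omega_\up$, use the smaller of the two values of $\theta$. Consequently, for fixed $\eta>0$ and as $v\to0$ in $V_*$,
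\begin{equation}\label{stable}
 \omega_*(v';\ell)\sim\omega_*(v;\ell)\qquad\text{if }|v'-v|=O(|v|^{1+\eta})\text{ and }1\le\ell=O(\log(1/|v|)).
\end{equation}

\subsection{Upper bounds}

By {\bf L1} and {\bf L6}, the increment over $v=(\tau,w)\in V_\up$ of the solution with initial profile $B(y)+\lambda y$ has the same law as
\[
 X^\lambda(v):=\sup_y\{B(y)+\lambda y+\cL(0,y;\tau,w)\}.
\]
When $\tau=0$, we read this as $B(w)+\lambda w$.

\begin{lemma}\label{lem:tail}
Fix $\lambda\in\R$ and $\gamma>0$. As $v\to0$ in $V_\up$,
\[
 \P\left\{X^\lambda(v)\ge\omega\left(v;\gamma\log(1/|v|)\right)\right\}\le|v|^{\gamma+o(1)}.
\]
\end{lemma}

\begin{proof}
First let $\lambda=0$, and write $X^0(v)=B(w)+Y$. Then
\[
 Y=\sup_y\{B(y)-B(w)+\cL(0,y;\tau,w)\}
\]
has the law of $\tau^{1/3}\chi$. Let $\theta>0$. By the Cameron--Martin theorem, weighting by $\exp(\theta B(w)-\theta^2|w|)$ adds the function $y\mapsto\theta\,\E[B(y)B(w)]$ to $B$. This function is largest at $y=w$, so adding it cannot increase $Y$. Hence, by \eqref{tails}, for every $\delta>0$,
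\[
 \E\e^{\theta X^0(v)}\le\e^{\theta^2|w|}\,\E\e^{\theta\tau^{1/3}\chi}\le C_\delta\exp\left(\theta^2|w|+(1+\delta)\frac{\tau\theta^3}{3}\right).
\]
Markov's inequality, with $\theta$ equal to the minimizer in \eqref{omega}, gives
\[
 \P\{X^0(v)\ge(1+\delta)\omega(v;\ell)\}\le C_\delta\e^{-\ell}\qquad\text{for all }v\in V_\up,\ \ell>0.
\]
Together with \eqref{scale}, this proves the lemma for $\lambda=0$.

In general, complete the square and use shear invariance. This shows that $X^\lambda(\tau,w)$ has the law of
\[
 X^0(\tau,w+\lambda\tau/2)+\lambda w+\lambda^2\tau/4.
\]
The displacement has changed by $O(|v|^{3/2})$, and the added term is $O(|v|)$. Both changes are negligible by \eqref{scale} and \eqref{stable}.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Fix $\gamma>0$ and $\eta\in(0,1/2)$. For a large integer $n$, set
\begin{equation}\label{param}
 r:=2^{-n},\quad a:=r^{1-\eta},\quad N:=r^{-\eta/8},\quad\mu:=10Na^{-1/2},\quad\ell:=\gamma\log(1/r).
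\end{equation}
Given $p=(t,x)$, we start two stationary solutions at time $t-a^{3/2}$:
\begin{equation}\label{g}
 g^\pm(y):=\sup_z\left\{B(z)\pm\mu z+\cL(t-a^{3/2},x+z;t,x+y)\right\},\qquad W^\pm(y):=g^\pm(y)-g^\pm(0).
\end{equation}
By {\bf L6}, $W^\pm$ is a Brownian motion with drift $\pm\mu$. The pair $(W^+,W^-)$ is independent of the landscape after time $t$. We will not need its joint law.

Define $\tilde g^\pm$ and $\tilde W^\pm$ in the same way, but restrict the supremum to $\pm z\in[2Na,8Na]$. Lemma \ref{lem:compare} implies that
\begin{equation}\label{order}
 \tilde W^-(y)\le\tilde W^+(y)\qquad\text{for all }y\ge0.
\end{equation}
Let $G$ be the event that $\tilde g^+=g^+$ and $\tilde g^-=g^-$ on $[-a,a]$.

\begin{lemma}\label{lem:trunc}
For all large $n$, $\P(G^c)\le C\e^{-cN}$.
\end{lemma}

\begin{proof}
By {\bf L2} we may take $a=1$ and $p=(1,0)$, keeping $N$ unchanged. The expression that is maximized in $g^+(y)$ is then
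\[
 25N^2+10Ny-(z-y-5N)^2+B(z)+K(0,z;1,y).
\]
Let $|y|\le1$. The square is at most $1$ at $z=5N$. It is at least $c(N+|z|)^2$ when $z\notin[2N,8N]$. Such $z$ therefore do not contribute to the supremum, provided that
\[
 \sup_{z\in\R,\,|y|\le1}\frac{|B(z)|+|K(0,z;1,y)|}{1+|z|}\le c'N
\]
for a small enough constant $c'$. The same condition works for $g^-$. By {\bf L4} and Gaussian tail bounds, it fails with probability at most $C\e^{-cN}$.
\end{proof}

For $v=(\tau,w)\in V_*$ with $r/4\le|v|\le r$, we now define an event $A_*(p,v)$.

For increases, let $\theta$ be the minimizer in \eqref{omega}, and put $y_0:=|w|+\tau\theta/2$. Then
\begin{equation}\label{theta}
 \ell=|w|\theta^2+\tfrac23\tau\theta^3=\theta^2y_0+\tfrac16\tau\theta^3
 \qquad\text{and}\qquad\omega(v;\ell)=2\theta y_0.
\end{equation}
In particular, $y_0\le Cr\ell^{1/3}\le a$ for large $n$. Set
\[
 A_\up(p,v):=\begin{cases}
 \{\tilde W^-(y_0)\ge\omega(v;\ell),\ \cL(t,x+y_0;p+v)\ge0\}&\text{if }w\ge0,\\[2pt]
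 \{\tilde W^+(-y_0)\ge\omega(v;\ell),\ \cL(t,x-y_0;p+v)\ge0\}&\text{if }w<0.
 \end{cases}
\]
The condition on $\cL$ is omitted when $\tau=0$.

For decreases, let $\Lambda(y):=\cL(t,x+y;t+\tau,x)$. We define $A_\dn(p,v)$ to be the event that
\[
 \max_{0\le y\le Nr}\{\tilde W^+(y)+\Lambda(y)\}\qquad\text{and}\qquad\max_{-Nr\le y\le0}\{\tilde W^-(y)+\Lambda(y)\}
\]
are both at most $-\omega_\dn(v;\ell)$. Note that $Nr\le a$.

\begin{lemma}\label{lem:prob}
As $n\to\infty$, $\P(A_*(p,v))\ge r^{\gamma+o(1)}$, uniformly in $p$ and $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc}, $\P(G^c)$ is smaller than every power of $r$.

\emph{Increases.} Suppose that $w\ge0$; the computation for $w<0$ is identical. The variable $W^-(y_0)$ is normal, with mean $-\mu y_0$ and variance $2y_0$. Since $\mu\sqrt{y_0}\to0$ and $\theta^2y_0\le\ell$,
\[
 \P\{W^-(y_0)\ge2\theta y_0\}\ge\exp\left(-\theta^2y_0-o(\ell)\right).
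\]
If $\tau>0$, then $\cL(t,x+y_0;p+v)$ is independent of $W^-$ and has the law of $\tau^{1/3}\zeta-\tau\theta^2/4$. By \eqref{tails} and the bound $\tau\theta^3\le3\ell/2$, it is nonnegative with probability at least $\exp(-\tau\theta^3/6-o(\ell))$. It follows from \eqref{theta} that $\P(A_\up(p,v))\ge\e^{-\ell-o(\ell)}-\P(G^c)$.

\emph{Decreases.} Here the event involves both $W^+$ and $W^-$. Put
\[
 k:=(12\ell)^{1/3}\qquad\text{and}\qquad\delta:=\tau^{-1/3}\mu Nr\le20r^{\eta/4},
\]
and define
\[
 M^\pm:=\tau^{-1/3}\max_{0\le y\le Nr}\{W^\pm(y)+\Lambda(y)\},\qquad
 M:=\tau^{-1/3}\max_{|y|\le Nr}\{W^-(y)+\Lambda(y)\}.
\]
Let $F:=\{M^-\le-k-1,\ M^+>-k\}$. Since $M^-\le M$,
\begin{equation}\label{incl}
 A_\dn(p,v)\supset\left(G\cap\{M\le-k-1\}\right)\setminus F.
\end{equation}
Removing the drift from $W^-$ changes $M$ by at most $\delta$. Therefore \eqref{tails} gives
\begin{equation}\label{PM}
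 \P\{M\le-k-1\}\ge\P\{\chi\le-k-1-\delta\}=r^{\gamma+o(1)}.
\end{equation}

It remains to show that $F$ is much less likely. Let $\phi(m):=\min\{1,(m+k+1)_+\}$. The difference $\phi(M^+)-\phi(M^-)$ equals $1$ on $F$. It is nonnegative on $G$, by \eqref{order}, and it is always at least $-1$. Hence
\[
 \P(F)\le\E\phi(M^+)-\E\phi(M^-)+\P(G^c).
\]
The pair $(W^+,\Lambda)$ has the same law as the pair obtained from $(W^-,\Lambda)$ by adding the drift $2\mu$ to $W^-$. Also, $\phi$ is nondecreasing, $1$-Lipschitz, and constant on $[-k,\infty)$. Thus
\[
 \E\phi(M^+)\le\E\phi(M^-+2\delta)\le\E\phi(M^-)+2\delta\,\P\{M^-\le-k\}.
\]
Finally, $M^-\ge\tau^{-1/3}\Lambda(0)$, and the latter has the law of $\zeta$. We conclude from \eqref{tails} that
\[
 \P(F)\le2\delta\,\P\{\zeta\le-k\}+\P(G^c)\le r^{\gamma+\eta/4+o(1)}.
\]
This, \eqref{incl}, and \eqref{PM} prove the lemma.
\end{proof}

When several points $p$ are involved, we use an independent copy of $B$ in \eqref{g} for each.

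\begin{lemma}\label{lem:many}
Fix $\beta>\gamma$. Let $P_n$ be a nonrandom finite set of at least $r^{-\beta}$ points, at mutual distances at least $r^{1-2\eta}$. Then, uniformly over $v\in V_*$ with $r/4\le|v|\le r$,
\[
 \P\{A_*(p,v)\text{ fails for every }p\in P_n\}\le r^{\beta-\gamma+o(1)}.
\]
\end{lemma}

\begin{proof}
Apart from its own Brownian motion, $A_*(p,v)$ involves only passage values between points of the box
\[
 [t-a^{3/2},t+a^{3/2}]\times[x-8Na,x+8Na].
\]
Take two distinct points of $P_n$. If their times differ by more than $2a^{3/2}$, then the two events are independent. Otherwise their spatial distance is at least $r^{1-2\eta}=N^8a$. The two boxes then lie in a time strip of length $4a^{3/2}$, and are separated by at least $(N^8-16N)a$. We condition on the two Brownian motions and apply Lemma \ref{lem:mix} after scaling. This shows that the two events have covariance at most $C\e^{-cN}$.

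By translation invariance, all of the events have the same probability $\varpi$. Chebyshev's inequality bounds the probability in the lemma by $r^\beta/\varpi+C\e^{-cN}/\varpi^2$. Now apply Lemma \ref{lem:prob}.
\end{proof}

\section{Proofs of Theorems \ref{th:modulus}--\ref{th:spectrum}}

The proofs rest on bounds for the increments of $\cL(q;\cdot)$ that are uniform in the source $q$. Fix a compact set $S$, a rectangle $R$, and a time $s_0$ such that $S\subset\{t<s_0\}$ and $R\subset\{t>s_0\}$. Let $R'\subset\{t>s_0\}$ be a rectangle that contains $R$ in its interior. Define
\[
 D_\up(q,p,v):=\cL(q;p+v)-\cL(q;p)\qquad\text{and}\qquad D_\dn:=-D_\up.
\]
We begin by locating the maximizers in \eqref{comp}.

\begin{lemma}\label{lem:local}
Fix $\kappa\in(0,1)$. Almost surely, the following holds for all small $a>0$. If $q\in S$, $(t,x)\in R'$, and $0<t-s\le a^{3/2}$, then every maximizer $z$ of $\cL(q;s,z)+\cL(s,z;t,x)$ satisfies $|z-x|\le a^{1-\kappa}$.
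\end{lemma}

\begin{proof}
Let $u:=|z-x|$. We may assume that $u\ge a$. Since $z$ does at least as well as $x$,
\[
 \frac{u^2}{t-s}\le\cL(q;s,z)-\cL(q;s,x)+|K(s,z;t,x)|+|K(s,x;t,x)|.
\]
Fix $\beta\in(0,1/2)$, and allow constants to be random. The first difference on the right is at most $Cu^\beta$. For $u\le1$ this follows from {\bf L3}. For $u>1$ it holds because {\bf L4} bounds $\cL(q;s,z)$ from above, uniformly in $z$. By {\bf L4}, the last two terms are at most $Ca^\beta(1+u)^\beta\le Cu^\beta$. Hence $u^{2-\beta}\le Ca^{3/2}$. The lemma follows on taking $\beta$ close to $1/2$.
\end{proof}

We will also discretize the displacement. With $r=2^{-n}$ and $\eta>0$, let
\[
 V_{*,n}:=\left\{v\in V_*\cap\left(r^{3(1+\eta)/2}\Z\times r^{1+\eta}\Z\right):r/4\le|v|\le r\right\}.
\]
This set has $O(r^{-5\eta/2})$ elements. Suppose that $n$ is large, $v\in V_*$, and $r/2<|v|\le r$. Rounding both coordinates of $v$ toward zero gives $v'\in V_{*,n}$ with $|v-v'|\le r^{1+\eta}$. By {\bf L3}, almost surely,
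\begin{equation}\label{net}
 D_*(q,p,v)-D_*(q,p',v')=o(r^{1/2}),
\end{equation}
uniformly over such $v$, over $q\in S$, and over $p,p'\in R$ with $|p-p'|\le r^{1+\eta}$. By \eqref{scale}, this error is negligible compared with $\omega_*$.

\begin{proposition}\label{pr:upper}
Let $E\subset R$ be nonrandom with $\udim E\le\alpha$, and let $\gamma>0$. Call a pair $(p,v)\in E\times V_*$ \emph{large} if
\[
 \max_{q\in S}D_*(q,p,v)\ge\omega_*\left(v;\gamma\log(1/|v|)\right).
\]
The following hold almost surely, and they remain true if $D_\up$ is replaced by $|D_\up|$.
\begin{enumerate}
\item[\rm(a)] If $\gamma>\alpha$, then there are no large pairs with $|v|$ sufficiently small.
\item[\rm(b)] If $\gamma\le\alpha$, then the set of $p$ that belong to large pairs with arbitrarily small $|v|$ has Hausdorff dimension at most $\alpha-\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda\in\Z$ and $p$ later than $s_0$, let
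\[
 h^\lambda(p):=\sup_z\{B(z)+\lambda z+\cL(s_0,z;p)\}.
\]
By {\bf L4} there is a random $m$ with the following property: for all $q\in S$ and $p\in R'$, the maximum in \eqref{comp} at time $s_0$ is attained in $[-m,m]$.

Let $\lambda>0$ and $p\in R'$. The supremum for $h^\lambda(p)$ over $z\le m$ is at most $\lambda m+h^0(p)$. The value at $z=m+1$ is at least $\lambda(m+1)-C$, with $C$ random. Since $h^0$ is bounded on $R'$, for all large $\lambda$ the supremum may be restricted to $z\ge m$, for all $p\in R'$. Similarly, the supremum for $h^{-\lambda}(p)$ may be restricted to $z\le-m$. Fix such a $\lambda$, which is random. Lemma \ref{lem:compare} gives
\begin{equation}\label{global}
 h^{-\lambda}(t,x')-h^{-\lambda}(t,x)\le\cL(q;t,x')-\cL(q;t,x)\le h^\lambda(t,x')-h^\lambda(t,x)
\end{equation}
whenever $q\in S$, $x\le x'$, and $(t,x),(t,x')\in R'$.

Let $p=(t,x)\in R$, and let $v=(\tau,w)\in V_\up$ be small. If $\tau>0$, Lemma \ref{lem:local} gives $(t,z)\in R'$ such that $\cL(q;p+v)=\cL(q;t,z)+\cL(t,z;p+v)$. Also, $h^{\pm\lambda}(t,z)+\cL(t,z;p+v)\le h^{\pm\lambda}(p+v)$. Therefore \eqref{global} implies that
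\begin{equation}\label{maj1}
 D_\up(q,p,v)\le\max_\pm\left\{h^{\pm\lambda}(p+v)-h^{\pm\lambda}(p)\right\}.
\end{equation}
For $\tau=0$ this is immediate from \eqref{global}. In the other direction, put $\hat p:=(t,x+w)$. By \eqref{comp} and \eqref{global},
\begin{equation}\label{maj2}
 D_\dn(q,p,v)\le\max_\pm\left|h^{\pm\lambda}(\hat p)-h^{\pm\lambda}(p)\right|-\cL(\hat p;p+v),
\end{equation}
where the last term is absent if $\tau=0$.

For $v\in V_\up$, let $Y^\lambda_\up(p,v)$ be the larger of the right-hand sides of \eqref{maj1} and \eqref{maj2}. For $v\in V_\dn$, let $Y^\lambda_\dn(p,v):=-\cL(p;p+v)$. For our random $\lambda$, these dominate $|D_\up|$ and $D_\dn$ respectively. We claim that for each nonrandom $\lambda$ and each $\gamma'>0$, uniformly in $p\in R$,
\begin{equation}\label{Ytail}
 \P\{Y_*^\lambda(p,v)\ge\omega_*(v;\ell)\}\le|v|^{\gamma'+o(1)},\qquad\text{where }\ell:=\gamma'\log(1/|v|).
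\end{equation}
For $Y_\dn^\lambda$, this is the lower tail of $\zeta$. For the right-hand side of \eqref{maj1}, it is Lemma \ref{lem:tail}. In \eqref{maj2}, the first term exceeds $2\sqrt{|w|\ell}+\lambda|w|$ with probability at most $4\e^{-\ell}$, and this threshold is at most $(1+o(1))\omega(v;\ell)$. For every $\delta>0$, the term $-\cL(\hat p;p+v)$ exceeds $\delta\omega(v;\ell)$ with probability at most $\P\{\zeta\le-\delta\ell^{2/3}\}=o(\e^{-\ell})$. The claim now follows from \eqref{scale}.

Fix $\gamma'\in(0,\gamma)$ and a small $\eta>0$. Choose $r^{1+\eta}$-nets $E_n\subset E$ with at most $r^{-(1+\eta)\alpha+o(1)}$ points. We may assume that $\alpha\le5/2$. Let $Z_n^\lambda$ count the pairs in $E_n\times V_{*,n}$ for which the event in \eqref{Ytail} occurs. Then
\[
 \E Z_n^\lambda\le r^{\gamma'-\alpha-5\eta+o(1)}.
\]
By \eqref{scale}, \eqref{stable}, and \eqref{net}, for all large $n$ every large pair with $r/2<|v|\le r$ has a neighbor $(p',v')$ that is counted by $Z_n^\lambda$, for our random $\lambda$.

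In case (a), choose the parameters so that $\gamma'>\alpha+5\eta$. By the Borel--Cantelli lemma, almost surely, for every integer $\lambda\ge1$ we have $Z_n^\lambda=0$ for all large $n$.

In case (b), let $d>\alpha-\gamma'+5\eta$. Almost surely, $\sum_nZ_n^\lambda2^{-nd}<\infty$ for every $\lambda$. For every $n_0$, the set in question is covered by the balls of radius $2^{-n}$ about the counted points $p'$, with $n\ge n_0$. Its Hausdorff dimension is therefore at most $d$. Let $\gamma'\up\gamma$ and $\eta\dn0$.
\end{proof}

Next we prove the converse. The point $p$ that it provides works for all sources at once.

\begin{proposition}\label{pr:lower}
Let $E\subset R$ be nonrandom and let $\gamma>0$. Consider the statement
\begin{equation}\label{goal}
 \min_{q\in S}D_*(q,p,v)>\omega_*\left(v;\gamma\log(1/|v|)\right)\quad\text{for some }p\in E.
\end{equation}
\begin{enumerate}
\item[\rm(a)] If $\gamma<\ldim E$, then a.s.\ \eqref{goal} holds for all sufficiently small $v\in V_*$.
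\item[\rm(b)] If $\gamma<\udim E$, then a.s.\ \eqref{goal} holds for $v=(\varepsilon,0)$ along a sequence $\varepsilon\dn0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\gamma<\gamma'<\beta$, with $\beta$ less than the relevant dimension of $E$. Then choose $\eta\in(0,1/2)$ so small that $3\eta<\beta-\gamma'$ and $\beta/(1-2\eta)$ is still less than that dimension. The set $E$ contains a finite set $P_n$ of at least $r^{-\beta}$ points at mutual distances at least $r^{1-2\eta}$. This holds for all large $n$ in case (a), and for infinitely many $n$ in case (b). We consider only these $n$.

Use the construction of \S\ref{sec:lower}, with $\gamma'$ in place of $\gamma$. By Lemma \ref{lem:many}, the probability that there is $v\in V_{*,n}$ for which none of the events $A_*(p,v)$, $p\in P_n$, occurs is at most $r^{\beta-\gamma'-5\eta/2+o(1)}$. This is summable. So, almost surely, for all large $n$ and all $v\in V_{*,n}$, at least one of these events occurs.

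We claim that, almost surely, for all large $n$, all $p\in P_n$, and all $v\in V_{*,n}$,
\begin{equation}\label{force}
 A_*(p,v)\quad\text{implies}\quad\min_{q\in S}D_*(q,p,v)\ge\omega_*\left(v;\gamma'\log(1/r)\right).
\end{equation}
Let $p=(t,x)$ and $q\in S$, and put $U(y):=\cL(q;t,x+y)-\cL(q;p)$. Apply Lemma \ref{lem:local} with $\kappa=\eta/8$. For $|y|\le a$, the maximizers for $\cL(q;t,x+y)$ at time $t-a^{3/2}$ lie within $a+Na\le2Na$ of $x$. Lemma \ref{lem:compare} therefore gives
\begin{equation}\label{trap}
 \tilde W^-\le U\le\tilde W^+\ \text{ on }[0,a],\qquad
 \tilde W^+\le U\le\tilde W^-\ \text{ on }[-a,0].
\end{equation}
For increases with $\tau>0$, \eqref{comp} gives
\[
 D_\up(q,p,v)\ge U(\pm y_0)+\cL(t,x\pm y_0;p+v).
\]
If $\tau=0$, then $D_\up(q,p,v)=U(w)$ and $y_0=|w|$. In both cases \eqref{trap} implies \eqref{force}. For decreases, Lemma \ref{lem:local} with $r$ in place of $a$ shows that
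\[
 -D_\dn(q,p,v)=\max_{|y|\le Nr}\{U(y)+\Lambda(y)\}.
\]
Again \eqref{trap} implies \eqref{force}.

Since $\gamma'>\gamma$, we can pass from $V_{*,n}$ to every $v\in V_*$ with $r/2<|v|\le r$ by means of \eqref{scale}, \eqref{stable}, and \eqref{net}. This proves both parts.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{th:modulus}]
Choose a rectangle $R\subset(0,\infty)\times\R$ that contains $E$, and let $S_m:=\{0\}\times[-m,m]$ for integers $m\ge1$. By {\bf L4}, almost surely, for every admissible $f$ there is $m$ such that the supremum in \eqref{KPZ} may be restricted to $|y|\le m$ at all points of $R'$. Consequently, for $p\in R$ and small $v$,
\begin{equation}\label{envelope}
 \min_{q\in S_m}D_\up(q,p,v)\le h(p+v)-h(p)\le\max_{q\in S_m}D_\up(q,p,v).
\end{equation}
Apply Proposition \ref{pr:upper}(a) with rational $\gamma>\alpha$, and Proposition \ref{pr:lower}(a) with rational $\gamma<\alpha$, for every $S_m$. This involves countably many null sets, and none of them depends on $f$. Letting $\gamma\to\alpha$ and using \eqref{scale}, we obtain \eqref{mod:up} and its version with absolute values. We obtain \eqref{mod:down} as well, because for $v=(\varepsilon,0)$,
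\begin{equation}\label{convert}
\begin{aligned}
 \omega_\up\left(v;\gamma\log(1/|v|)\right)&=\gamma^{2/3}\varepsilon^{1/3}\log^{2/3}(1/\varepsilon),\\
 \omega_\dn\left(v;\gamma\log(1/|v|)\right)&=2\gamma^{1/3}\varepsilon^{1/3}\log^{1/3}(1/\varepsilon).
\end{aligned}
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:landscape}]
Enlarge $S$ and $R$ slightly to rectangles $S_1$ and $R_1$, with $S_1$ still earlier than $R_1$. Write
\[
 \cL(q-u;p+v)-\cL(q;p)=D_\up(q-u,p,v)+\left[\cL(q-u;p)-\cL(q;p)\right].
\]
Apply Proposition \ref{pr:upper}(a) with sources in $S_1$ and with $E=R_1$. It bounds the absolute value of the first term by $(1+o(1))\Omega(v)$. If $v$ has a negative time component, we read the increment from $p+v$ to $p$. By the reversal symmetry in {\bf L2}, the absolute value of the second term is at most $(1+o(1))\Omega(u)$.

Now suppose that $u$ and $v$ have nonnegative time components. Proposition \ref{pr:lower}(a) gives $p\in R$, depending on $v$, such that the first term is at least $(1-o(1))\Omega(v)$ for all $q\in S$. By reversal, it also gives $q\in S$, depending on $u$, such that the second term is at least $(1-o(1))\Omega(u)$ for all $p\in R$. This pair $(q,p)$ gives the matching lower bound.
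\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectrum}]
Let $\psi_*(\varepsilon)$ be the denominator in the definition of $c_*$. Set
\begin{align*}
 \underline c_*(p)&:=\inf_m\ \limsup_{\varepsilon\dn0}\ \min_{q\in S_m}\frac{D_*(q,p,(\varepsilon,0))}{\psi_*(\varepsilon)},\\
 \overline c_*(p)&:=\sup_m\ \limsup_{\varepsilon\dn0}\ \max_{q\in S_m}\frac{D_*(q,p,(\varepsilon,0))}{\psi_*(\varepsilon)}.
\end{align*}
These are Borel functions of $(\cL,p)$. By \eqref{envelope}, $\underline c_*\le c_*\le\overline c_*$ for every admissible $f$. Let $F\subset(0,\infty)\times\R$ be a nonempty nonrandom compact set, and let $c>0$. We claim the following.
\begin{enumerate}
\item[\bf H1.] If $\dimp F\le\gamma_*(c)$, then a.s.\ $\overline c_*\le c$ on $F$.
\item[\bf H2.] If $\udim O\ge\gamma_*(c)$ for every nonempty relatively open $O\subset F$, then a.s.\ $\underline c_*(p)\ge c$ for some $p\in F$.
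\end{enumerate}

For {\bf H1}, let $c'>c$. Cover $F$ by countably many subsets of upper Minkowski dimension less than $\gamma_*(c')$. Proposition \ref{pr:upper}(a) and \eqref{convert} show that a.s.\ $\overline c_*\le c'$ on each of them. Let $c'\dn c$.

For {\bf H2}, take integers $m,k\ge2$ and a rational $c'\in(0,c)$, and consider the set
\[
 \bigcup_{0<\varepsilon<1/k}\left\{p\in F:\ \min_{q\in S_m}D_*(q,p,(\varepsilon,0))>c'\psi_*(\varepsilon)\right\}.
\]
It is open in $F$, by continuity. It is a.s.\ dense in $F$, by Proposition \ref{pr:lower}(b) applied to each member of a countable base of $F$. By Baire's theorem these countably many sets have a common point. At that point $\underline c_*\ge c$.

\emph{Part (a).} The upper bounds follow from {\bf H1}. For the lower bounds, let $0<\gamma<\alpha$. Remove from $E$ every member $O$ of a countable base of $E$ such that $\dimp O\le\gamma$. The removed set has packing dimension at most $\gamma$. Hence the remaining compact set $F$ is nonempty, and each of its nonempty relatively open subsets has packing dimension greater than $\gamma$. Apply {\bf H2} to $F$, and let $\gamma\up\alpha$.

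\emph{Part (b).} Let $\gamma:=\gamma_*(c)$. Proposition \ref{pr:upper}(b), applied to every $S_m$ and to parameters that increase to $\gamma$, gives
\[
 \dimh\{p\in E:\overline c_*(p)\ge c\}\le\alpha-\gamma\qquad\text{a.s.}
\]
It remains to show that
\[
 T:=\{p\in E:\underline c_*(p)=\overline c_*(p)=c\}
\]
is a.s.\ nonempty and has dimension at least $\alpha-\gamma$. We test $T$ against an independent random set, as in the codimension method \cite{Peres,KPX}.

Subdivide $E$ repeatedly, cutting time intervals into $8$ equal parts and space intervals into $4$. Each closed cell has $b=4^\alpha$ children, and the cells of generation $k$ have diameter comparable to $4^{-k}$. Choose a set $J$ of positive integers that has $\lfloor k\gamma/\alpha\rfloor$ elements in $[1,k]$, for every $k$. At step $k$, keep all children of each retained cell if $k\in J$. Otherwise keep one child of each retained cell, chosen uniformly and independently of everything else. Let $\Gamma$ be the resulting compact set.

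There are $b^{\lfloor k\gamma/\alpha\rfloor}\asymp4^{k\gamma}$ retained cells of generation $k$. Each contains a point of $\Gamma$, and a set of diameter at most $4^{-k}$ meets only a bounded number of cells of generation $k$. Two facts follow. First, for every realization of $\Gamma$, each nonempty relatively open subset of $\Gamma$ has Minkowski dimension $\gamma$. Second, $\Gamma$ meets a given set of diameter at most $\delta$ with probability at most $C\delta^{\alpha-\gamma}$.

By the first fact, {\bf H1} and {\bf H2} both apply to every realization of $\Gamma$. Thus $T\cap\Gamma\neq\varnothing$ almost surely, and in particular $T\neq\varnothing$. The event $\{T\cap\Gamma\neq\varnothing\}$ is the projection of a Borel set, so it is measurable for the completed product measure. By Fubini's theorem, for almost every $\cL$ the set $T$ meets almost every $\Gamma$. By the second fact and a covering argument, a fixed set of Hausdorff dimension less than $\alpha-\gamma$ misses almost every $\Gamma$. Hence $\dimh T\ge\alpha-\gamma$ almost surely.
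\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR} J. Baik and E. M. Rains. Limiting distributions for a polynuclear growth model with external sources. \emph{J. Stat. Phys.} {\bf 100} (2000).

\bibitem{BBS} M. Bal\'azs, O. Busani, and T. Sepp\"al\"ainen. Local stationarity in exponential last-passage percolation. \emph{Probab. Theory Related Fields} {\bf 180} (2021).

\bibitem{CP} E. Cator and L. P. R. Pimentel. On the local fluctuations of last-passage percolation models. \emph{Stochastic Process. Appl.} {\bf 125} (2015).

\bibitem{CFS} S. Chhita, P. L. Ferrari, and H. Spohn. Limit distributions for KPZ growth models with spatially homogeneous random initial conditions. \emph{Ann. Appl. Probab.} {\bf 28} (2018).

\bibitem{CHHM} I. Corwin, A. Hammond, M. Hegde, and K. Matetski. Exceptional times when the KPZ fixed point violates Johansson's conjecture on maximizer uniqueness. arXiv:2101.04205.

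\bibitem{DGL} S. Das, P. Ghosal, and Y. Lin. Long and short time laws of iterated logarithms for the KPZ fixed point. arXiv:2207.04162.

\bibitem{Dauvergne} D. Dauvergne. Non-uniqueness times for the maximizer of the KPZ fixed point. arXiv:2202.01700.

\bibitem{DOV} D. Dauvergne, J. Ortmann, and B. Vir\'ag. The directed landscape. \emph{Acta Math.} {\bf 229} (2022).

\bibitem{FV} P. L. Ferrari and B. Vet\H{o}. Upper tail decay of KPZ models with Brownian initial conditions. \emph{Electron. Commun. Probab.} {\bf 26} (2021).

\bibitem{HP} Z. Himwich and S. Parekh. The directed landscape is a black noise. Preprint (2024).

\bibitem{HK} J. Huang and D. Khoshnevisan. On the multifractal local behavior of parabolic stochastic PDEs. \emph{Electron. Commun. Probab.} {\bf 22} (2017).

\bibitem{KPX} D. Khoshnevisan, Y. Peres, and Y. Xiao. Limsup random fractals. \emph{Electron. J. Probab.} {\bf 5} (2000).

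\bibitem{MQR} K. Matetski, J. Quastel, and D. Remenik. The KPZ fixed point. \emph{Acta Math.} {\bf 227} (2021).

\bibitem{NQR} M. Nica, J. Quastel, and D. Remenik. One-sided reflected Brownian motions and the KPZ fixed point. \emph{Forum Math. Sigma} {\bf 8} (2020).

\bibitem{OT} S. Orey and S. J. Taylor. How often on a Brownian path does the law of iterated logarithm fail? \emph{Proc. London Math. Soc.} {\bf 28} (1974).

\bibitem{Peres} Y. Peres. Remarks on intersection-equivalence and capacity-equivalence. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 64} (1996).

\bibitem{Pimentel} L. P. R. Pimentel. Brownian aspects of the KPZ fixed point. In \emph{In and Out of Equilibrium 3}, Birkh\"auser (2021).

\bibitem{RRV} J. A. Ram\'irez, B. Rider, and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. \emph{J. Amer. Math. Soc.} {\bf 24} (2011).

\bibitem{SV} S. Sarkar and B. Vir\'ag. Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition. \emph{Ann. Probab.} {\bf 49} (2021).

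\end{thebibliography}
\end{document}
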